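\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithms}[theorem]{Algorithm}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bigo}{\mathcal O}

\title{Cliques and Cyclic Triangles in the Semi-random Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the semi-random graph process, a player is repeatedly offered one of $n$ vertices at random and joins it to a vertex of her choice. Gamarnik, Kang, and Pra\l{}at determined the asymptotic order of the largest clique she can build in $t$ rounds when $t=n^{1+o(1)}$ and $t\ll n\log n$. We give a short proof of their theorem, error terms included. The upper bound, which is the hard part, follows by counting the cyclic triangles of a tournament in two ways. The same tools also sharpen their bounds for $t=\Theta(n\log n)$.
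\end{abstract}

\section{Introduction and Main Results}

\subsection{Definitions}

The \textbf{semi-random graph process}, proposed by Michaeli and first studied in~\cite{BHKPSS}, builds multigraphs $G_0,G_1,\ldots$ on the vertex set $[n]=\{1,\ldots,n\}$, where $G_0$ has no edges. In \textbf{round} $s$, a vertex $u_s$ is drawn uniformly from $[n]$, independently of the past. The player answers with a vertex $v_s$, and $G_s$ is $G_{s-1}$ with the edge $u_sv_s$ added. Her \textbf{strategy} may be randomized and may use everything seen so far. As in~\cite{GKP}, we say that a \textbf{square} lands on $u_s$ and a \textbf{circle} on $v_s$. We regard the new edge as an arc $u_s\to v_s$, so the out-degree of a vertex is its number of squares.

A \textbf{tournament} is an orientation of a complete graph. A \textbf{cyclic triangle} is a directed cycle of length three.

\subsection{Notation}

Limits are taken as $n\to\infty$, and inequalities between functions of $n$ are claimed for large $n$ only. An event holds \textbf{asymptotically almost surely} (\textbf{a.a.s.}) if its probability tends to $1$. We write $f\ll g$ for $f=o(g)$, and $f\sim g$ for $f/g\to1$. Logarithms are natural. Throughout, $t$ is the number of rounds, $X_v$ is the number of squares on $v$ at time $t$, and
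$$
\lambda \ :=\ \E X_v \ =\ t/n .
$$
Non-integer orders of cliques are rounded in the direction that makes our statements stronger: up in lower bounds, and down in upper bounds.

\subsection{Main Results---Complete Graphs}

A clique of fixed order $k\ge3$ takes about $n^{(k-2)/(k-1)}$ rounds to build~\cite{BHKPSS}. For $n\log n\ll t\ll n^2$, the largest achievable order is asymptotic to $2t/n$~\cite{BGHK,GKP}. The main theorem of Gamarnik, Kang, and Pra\l{}at concerns the range in between, and our purpose is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem~1.3]{GKP}}]\label{thm:small}
Let $t=n^{1+o(1)}$ satisfy $t\ll n\log n$, and write $\beta:=n\log n/t$. Put
$$
\ell:=\frac{\log n}{\log\beta-2\log\log\beta},
\qquad
\epsilon:=
\begin{cases}
e^2(\log\beta)/\beta & \text{if } \beta\le\log n/\log\log n,\\
15(\log\ell)/\ell & \text{if } \log n/\log\log n<\beta\le\log^2n,\\
e/\ell & \text{if } \beta>\log^2n,
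\end{cases}
$$
and
$$
k:=\frac{\log n-2\log\log n-\lambda}{\log\beta},
\qquad
k':=\ell\,(1+4\epsilon^{1/4}).
$$
\begin{itemize}
\item[(a)] Under a suitable strategy, a.a.s.\ $G_t$ contains $K_k$.
\item[(b)] Under every strategy, a.a.s.\ $G_t$ does not contain $K_{k'}$.
\end{itemize}
\end{theorem}

Here $\beta\to\infty$ and $\beta=n^{o(1)}$. Hence $\ell\to\infty$, $\epsilon\to0$, and $k\sim k'\sim\log n/\log\beta$.

Part~(a) comes from a greedy strategy, which we take from~\cite{GKP}. The difficulty lies in part~(b). A.a.s.\ no vertex has more than $\ell$ squares, but this only excludes cliques of order above $2\ell+1$. The factor $2$ is removed in~\cite{GKP} in three steps. The first bounds the number of \emph{rare pairs}, each made of a circle and a later square on the same vertex. The second destroys all rare pairs by deleting few edges, using a cut-off argument at each vertex and an optimization. The third replays the surviving edges in phases in order to count their squares.

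We keep the idea behind the first step, which is due to~\cite{GKP}: the player cannot steer squares onto circles that she has already placed. The other two steps are replaced by a double count. A clique of order $(1+\delta)\ell$, with $\delta>0$ a small constant, is a tournament with all in-degrees at least $\delta\ell-1$, so it has $\Omega(\ell^3)$ cyclic triangles. In each of them, the oldest arc $x\to y$ is followed by a later square on $y$. But only $o(\ell^2)$ squares land on existing out-neighbours of any one vertex $x$, so there are just $o(\ell^3)$ cyclic triangles.

\medskip

The same tools apply when $t=\gamma n\log n$ for a constant $\gamma>0$. Let $\xi=\xi(\gamma)>1$ be the unique solution of
\begin{equation}\label{eq:xi}
\xi\log\xi-\xi+1=1/\gamma,
\end{equation}
and note that $\xi>e$ exactly when $\gamma<1$.

\begin{theorem}\label{thm:large}
Fix $\gamma>0$ and $\eta\in(0,1)$, and let $t=\gamma n\log n$. Put $\ell:=\xi\gamma\log n$,
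$$
k:=
\begin{cases}
\ell-\dfrac{2\log\log n}{\log\xi-1} & \text{if } \gamma<1,\\[2mm]
(1-\eta)(2\gamma+e-2)\log n & \text{if } \gamma\ge1,
\end{cases}
\qquad
k':=\min\Big\{2,\ 1+\tfrac72\,\xi^{-1/3}\Big\}\,\ell .
$$
\begin{itemize}
\item[(a)] Under a suitable strategy, a.a.s.\ $G_t$ contains $K_k$.
\item[(b)] Under every strategy, a.a.s.\ $G_t$ does not contain $K_{k'}$.
\end{itemize}
\end{theorem}

This implies~\cite[Theorem~1.4]{GKP}. The upper bound there is the smaller of $2\ell+1$ and $(1+3\log^{-1/2}n)(1+2\sqrt2(e/\xi)^{1/4})\ell$, which exceeds ours because $2\sqrt2\,e^{1/4}>7/2$. The lower bound there is the larger of $k_1=\ell-2\log\log n/(\log\xi-1)$ and a quantity $k_2\sim2\gamma\log n$. For $\gamma<1$ it equals ours. For $\gamma=1$, the expression $k_1$ is undefined, and we obtain its intended asymptotic value $e\log n$. For $\gamma>1$ and small $\eta$, our bound is larger by $\Omega(\log n)$. Indeed, \eqref{eq:xi} and the tangent inequality $\xi\log\xi\ge2\xi-e$ give
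$$
\xi\gamma\ \le\ 1+(e-1)\gamma\ <\ 2\gamma+e-2 .
$$
(When $\gamma>1$ we have $k_1>\ell$, whereas the argument in~\cite{GKP} uses $k_1\le\ell$. This is why we treat that case with a different strategy.)

\subsection{Structure of the Paper}

Section~\ref{sec:prelim} contains the tail bounds and a short account of related work. Both theorems are proved in Section~\ref{sec:cliques}, first the lower bounds and then the upper bounds. Section~\ref{sec:conclusions} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Concentration Tools}

The following standard union bound is the only upper tail estimate needed for Theorem~\ref{thm:small}.

\begin{lemma}\label{lem:tail}
Suppose that each of $t$ rounds is a success with conditional probability at most $p>0$, given the earlier rounds. For every real $a\ge etp$, the probability of at least $a$ successes is at most $(etp/a)^a$.
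\end{lemma}

\begin{proof}
Let $j=\lceil a\rceil$. Any $j$ specified rounds are all successes with probability at most $p^j$, and $\binom tj p^j\le(etp/j)^j\le(etp/a)^a$.
\end{proof}

For Theorem~\ref{thm:large} we also use \textbf{Chernoff's bound}~\cite[Theorem~2.1]{JLR}: if $X$ is binomial and $a\ge0$, then
\begin{equation}\label{eq:chernoff}
\Prob(X\le\E X-a)\ \le\ \exp\big(-a^2/(2\,\E X)\big).
\end{equation}

\subsection{Literature Review}

\subsubsection{Subgraphs in the Semi-random Process}

The threshold for building an arbitrary fixed graph was conjectured in~\cite{BHKPSS} and established in~\cite{BMPR}, where the proof also relies on the orientation and the order of the edges. Spanning graphs of given maximum degree are treated in~\cite{BGHK}. More recent work concerns triangle factors~\cite{PS}, triangle-saturated graphs~\cite{CP}, and fixed cliques in a variant with restricted choice~\cite{AK}. We know of no earlier proof of Theorem~\ref{thm:small}(b) other than the one in~\cite{GKP}.

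\subsubsection{Cyclic Triangles}

Fox and Sudakov~\cite[Lemma~1.3]{FS} proved that a tournament that is far from transitive has many cyclic triangles. We need an easier statement about in-degrees, Lemma~\ref{lem:tournament}, and we claim no novelty for it. Its proof examines a vertex of extreme degree, a device that goes back to Landau~\cite{Landau}. Our contribution is the use of this count in the semi-random process.

\section{Complete Graphs}\label{sec:cliques}

We begin with routine facts about the squares, which do not depend on the strategy (compare~\cite[Lemma~3.1]{GKP}). Part~(c) is needed only for Theorem~\ref{thm:large}.

\begin{lemma}\label{lem:squares}
Let $t=n^{1+o(1)}$.
\begin{itemize}
\item[(a)] Let $q=\bigo(\log n)$ be a positive integer, and put $\mu:=n\lambda^qe^{-\lambda}/q!$. Then $\Prob(X_v=q)\sim\mu/n$. If $\mu\to\infty$, then a.a.s.\ $(1+o(1))\mu$ vertices have exactly $q$ squares.
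\item[(b)] In the setting of Theorem~\ref{thm:small}, the number $\theta:=e\lambda/\ell$ satisfies $\theta^\ell=o(1/n)$, and a.a.s.\ $X_v\le\ell$ for all $v$.
\item[(c)] In the setting of Theorem~\ref{thm:large}, a.a.s.\ $X_v\le\ell-1$ for all $v$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $j\in\{1,2\}$, the probability that $j$ given vertices each have exactly $q$ squares is
$$
\frac{t!}{(q!)^j\,(t-jq)!}\; n^{-jq}\Big(1-\frac jn\Big)^{t-jq}\ \sim\ \Big(\frac\mu n\Big)^j .
$$
So the number $Y$ of such vertices has $\E Y\sim\mu$ and $\E[Y(Y-1)]\sim\mu^2$, and Chebyshev's inequality applies.

\smallskip
(b) We have $\lambda=\log n/\beta$ and $\ell\ge\log n/\log\beta$, so $\theta\le e(\log\beta)/\beta<1$. The definition of $\ell$ says that $(\log^2\beta/\beta)^\ell=1/n$. Hence $\theta^\ell\le(e/\log\beta)^\ell/n=o(1/n)$. Lemma~\ref{lem:tail} gives $\Prob(X_v\ge\ell)\le\theta^\ell$, and we take a union bound over $v$.

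\smallskip
(c) Now $\ell=\xi\lambda$, and~\eqref{eq:xi} can be rewritten as
\begin{equation}\label{eq:balance}
ne^{-\lambda}(e/\xi)^\ell=1 .
\end{equation}
By~(a) and Stirling's formula, $\Prob(X_v=\lfloor\ell\rfloor)=\bigo(\ell^{-1/2}e^{-\lambda}(e/\xi)^\ell)=o(1/n)$. From $\lfloor\ell\rfloor$ onwards, the ratio of consecutive probabilities is at most $t/(\ell(n-1))\sim1/\xi<1$. Thus $\Prob(X_v\ge\lfloor\ell\rfloor)=o(1/n)$, and a union bound applies again.
\end{proof}

\subsection{Lower Bounds}

The following is the greedy strategy of~\cite[Algorithm~3.2]{GKP}, stopped when the clique has $q$ vertices.

\begin{algorithms}\label{alg:greedy}
The player keeps a list $w_1,\ldots,w_i$ of vertices, starting with $i=1$ and any $w_1$. When an unlisted vertex $x$ receives its $j$th square, for $j\le q$, she joins $x$ to $w_j$. If $j=i<q$, she then appends $x$ to the list. All other moves are arbitrary.
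\end{algorithms}

As long as $i<q$, every unlisted vertex has fewer than $i$ squares. Hence $w_j$ exists whenever it is needed, and the list is always a clique.

\begin{lemma}\label{lem:greedy}
Let $t$, $q$, and $\mu$ be as in Lemma~\ref{lem:squares}(a), with $\mu\gg\log n$. Then a.a.s.\ Algorithm~\ref{alg:greedy} builds a copy of $K_q$ with at least $\mu/2$ common neighbours. In particular, it builds $K_{q+1}$.
\end{lemma}

\begin{proof}
At most $q=o(\mu)$ vertices are listed, so a.a.s.\ at least $\mu/2$ unlisted vertices have $q$ squares at time $t$. This forces $i=q$, and each of these vertices is joined to all of $w_1,\ldots,w_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(a)]
Take $q=\lfloor k\rfloor$. Since $q\le\log n$, we have $\lambda/q\ge1/\beta$. Therefore
$$
\mu\ \ge\ n(\lambda/q)^qe^{-\lambda}\ \ge\ n\beta^{-k}e^{-\lambda}\ =\ \log^2n ,
$$
and Lemma~\ref{lem:greedy} yields a clique of order $q+1>k$.
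\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}(a)]
For $\gamma<1$, take $q=\lfloor k\rfloor\le\ell$. Stirling's formula and~\eqref{eq:balance} give $\mu=\Omega(q^{-1/2}ne^{-\lambda}(e/\xi)^k)=\Omega(\log^{3/2}n)$, so Lemma~\ref{lem:greedy} applies.

For $\gamma\ge1$, we run the two strategies of~\cite{GKP} one after the other. Put
$$
q=\lfloor(1-\eta/2)\,e\log n\rfloor,
\qquad
h=\lfloor(1-\eta/2)(\gamma-1)\log n\rfloor .
$$
The player first follows Algorithm~\ref{alg:greedy} for $n\log n$ rounds. For this number of rounds we have $\mu=\Omega(q^{-1/2}(1-\eta/2)^{-q})=n^{\Omega(1)}$, so a.a.s.\ she obtains a copy of $K_q$ with common neighbours $x_0,\ldots,x_{2h}$. If $\gamma>1$, then from now on she joins the $j$th new square on $x_i$ to $x_{i+j}$, for $j\le h$, with indices modulo $2h+1$. By~\eqref{eq:chernoff}, a given $x_i$ receives fewer than $h$ new squares with probability $n^{-\Omega(1)}$. So a.a.s.\ the $x_i$ become pairwise adjacent, and $G_t$ has a clique of order $q+2h+1>k$.
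\end{proof}

\subsection{Upper Bounds}

We count cyclic triangles, first from below and then from above.

\begin{lemma}\label{lem:tournament}
Let $d\ge0$ be an integer. A tournament with all in-degrees at least $d$ has at least $\binom{d+2}3\ge d^3/6$ cyclic triangles.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $x$ be a vertex of minimum in-degree $a\ge d$, and let $A$ be its set of in-neighbours. At least $a^2$ arcs end in $A$. Of these, $\binom a2$ start in $A$ and none starts at $x$. So at least $a^2-\binom a2\ge\binom{d+1}2$ of them start at out-neighbours of $x$, and each such arc forms a cyclic triangle with $x$. Deleting $x$ leaves all in-degrees at least $d-1$, so there are at least $\binom{d+1}3$ further cyclic triangles. Finally, $\binom{d+1}2+\binom{d+1}3=\binom{d+2}3$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $\ell>0$ and $r\ge e\lambda\ell$, and fix any strategy. With probability at least $1-n(e\lambda\ell/r)^r$, either some vertex has more than $\ell$ squares at time $t$, or the order $m$ of every clique in $G_t$ satisfies
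\begin{equation}\label{eq:key}
(m-1-\ell)^3\ \le\ 6mr .
\end{equation}
\end{lemma}

\begin{proof}
Call round $s\le t$ a \textbf{hit} for a vertex $x$ if, in $G_{s-1}$, the vertex $x$ has at most $\ell$ squares and $u_s$ is an out-neighbour of $x$. Given the earlier rounds, this has probability at most $\ell/n$. By Lemma~\ref{lem:tail} and a union bound, with the stated probability every vertex has fewer than $r$ hits. Assume that this holds, and that no vertex has more than $\ell$ squares.

Given a clique of order $m$, keep one arc of $G_t$ between each pair of its vertices. The result is a tournament with all out-degrees at most $\ell$, and hence all in-degrees at least $m-1-\ell$. By Lemma~\ref{lem:tournament}, it has at least $(m-1-\ell)^3/6$ cyclic triangles.

Write each cyclic triangle as $x\to y\to z\to x$, where $x\to y$ is its oldest arc. The round $s$ that created $y\to z$ is a hit for $x$. The pair $(x,s)$ determines the triangle, since $y=u_s$ and $z=v_s$. So there are at most $mr$ cyclic triangles, and~\eqref{eq:key} follows.
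\end{proof}

It remains to choose $r$.

\begin{proof}[Proof of Theorem~\ref{thm:small}(b)]
All we need about $\epsilon$ is that $\epsilon\to0$ and $\epsilon\ell\ge\max\{1,e\lambda\}$. The latter holds because the three cases in the definition of $\epsilon$ give, respectively,
\begin{itemize}
\item $\lambda\ge\log\log n$ and $\epsilon\ell\ge e^2\lambda$;
\item $\lambda<\log\log n$ and $\epsilon\ell=15\log\ell\sim15\log\log n$;
\item $\lambda<1/\log n$ and $\epsilon\ell=e$.
\end{itemize}
Take $r=\epsilon^{3/4}\ell^2$, and recall that $\theta=e\lambda/\ell$. Since $\epsilon\ge1/\ell$ and $\epsilon\ge\theta$, we have
$$
r\ \ge\ \epsilon^{-1/4}\ell\ \ge\ 4\ell
\qquad\text{and}\qquad
e\lambda\ell/r\ =\ \theta\epsilon^{-3/4}\ \le\ \theta^{1/4}\ <\ 1 .
$$
Thus $n(e\lambda\ell/r)^r\le n\theta^\ell$. By Lemmas~\ref{lem:squares}(b) and~\ref{lem:key}, a.a.s.\ every clique satisfies~\eqref{eq:key}. Now let $m=\lfloor k'\rfloor$. As $\epsilon^{1/4}\ell\ge\ell^{3/4}\to\infty$, the left side of~\eqref{eq:key} is asymptotic to $(4\epsilon^{1/4}\ell)^3=64\,\ell r$, while the right side is asymptotic to $6\,\ell r$. So a.a.s.\ there is no clique of order $m$.
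\end{proof}

The same proof with $r=\epsilon^{3c}\ell^2$ shows that the exponent $1/4$ in $k'$ can be replaced by any constant $c\in(0,1/3)$. Indeed, in that case $r\ge\ell/(1-3c)$ and $e\lambda\ell/r\le\theta^{1-3c}$.

\begin{proof}[Proof of Theorem~\ref{thm:large}(b)]
Take $r=3\lambda\ell=3\ell^2/\xi$. This is of order $\log^2n$, so $n(e/3)^r=o(1)$. By Lemmas~\ref{lem:squares}(c) and~\ref{lem:key}, a.a.s.\ the order $m$ of every clique satisfies both $\binom m2\le m(\ell-1)$ and~\eqref{eq:key}. The first inequality gives $m\le2\ell-1$. The second then gives $m\le\ell+1+(36/\xi)^{1/3}\ell$. Since $36^{1/3}<7/2$, we conclude that $m<\lfloor k'\rfloor$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Two questions raised in~\cite{GKP} are not settled by our argument.
\begin{itemize}
\item For $t=\gamma n\log n$, the asymptotic order of the largest achievable clique is unknown. Theorem~\ref{thm:large} shows that for $\gamma>1$ it exceeds both $\xi\gamma\log n$ and $2\gamma\log n$ by $\Omega(\log n)$.
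\item In the range of Theorem~\ref{thm:small}, the largest achievable chromatic number is determined in~\cite{GKP} only up to a factor of $2+o(1)$. Lemma~\ref{lem:tournament} needs every pair of vertices to be adjacent, so it does not narrow this gap.
\end{itemize}

\end{document}
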